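\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Bx}{Box}

\begin{document}

\title[Jaeger dissections for directed and signed graphs]{Jaeger-type dissections for all directed and signed graphs}
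\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
K\'alm\'an and T\'othm\'er\'esz showed that a ribbon structure on a semi-balanced directed graph singles out a shellable dissection of its root polytope, from which the $h^*$-vector can be read off. Answering a question of theirs, we extend the dissection, the shelling, and the formula for the $h^*$-vector to all connected directed graphs and all connected signed graphs. In fact the construction works for any finite point configuration whose elements are ordered by a decision tree. The formula remains valid if our dissection is replaced with an arbitrary triangulation. We also disprove both directions of their conjecture that Jaeger trees induce a triangulation exactly when their complements are the bases of a greedoid.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The aim of this paper is to remove the hypothesis from a theorem of K\'alm\'an and T\'othm\'er\'esz \cite{KT} on root polytopes and ribbon structures. The root polytope $\Q_G$ of a directed graph $G$ is the convex hull of the vectors $\mathbf h-\mathbf t$, where $\overrightarrow{th}$ runs over the edges. The hypothesis is that $G$, which we always take to be connected, is \emph{semi-balanced}: along any cycle, exactly half of the edges point in each direction.

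For such graphs, the maximal simplices in $\Q_G$ come from spanning trees. A ribbon structure and a starting point determine Bernardi's tour \cite{Bernardi} around each tree, and the tree is called a \emph{Jaeger tree} if the tour reaches the tail of every non-edge before its head. The main results of \cite{KT}, Theorems 5.8 and 6.2, extend earlier work \cite{KThyp} by showing that Jaeger trees induce a shellable dissection of $\Q_G$. The facets along which a simplex is attached are described by a passivity statistic, whose generating function is the $h^*$-polynomial. In \cite[Question 5.16]{KT} the authors ask for an analogue for other directed graphs, and for signed graphs that need not be bipartite.

We provide one for all of these graphs, with any ribbon structure and any starting point. The tour makes sense for every set of edges. It orders the edges of $G$ and gives each a sign, according to whether it is first met at a tail or at a head. We select a maximal simplex if each of its fundamental dependences is lexicographically positive with respect to \emph{its own} signed order. The selected simplices dissect $\Q_G$ (Theorem \ref{thm:dissection}), the dissection has an explicit shelling order (Theorem \ref{thm:shelling}), and the attaching facets and the $h^*$-polynomial are again read from the tours (Corollary \ref{cor:hstar}). In the semi-balanced case we recover both theorems of \cite{KT}.

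For a directed graph that is not semi-balanced, the simplices correspond to connected spanning subgraphs $U$ with a single cycle $C_U$. Theorem \ref{thm:unicycle} describes the selected ones in graph-theoretical terms. If $C^+_U$ and $C^-_U$ are the larger and the smaller of the two classes of equally directed edges of $C_U$, and $R(U)$ is the set of passive edges, then the sum over the selected subgraphs gives
\begin{equation}\label{eq:main}
h^*_{\Q_G}(t)=\sum_U\Bigl(t^{|R(U)|}+t^{|R(U)\setminus C_U|}\sum_{|C_U^-|<j<|C_U^+|}t^j\Bigr).
\end{equation}
There is an equally explicit formula for signed graphs, and hence for the edge polytope of any connected graph. Some features of the semi-balanced case are lost. The simplices need not be unimodular, the order used in \cite{KT} need not be a shelling (Example \ref{ex:K4}), and no rule that only consults the directions of the non-edges can work (Remark \ref{rem:necessary}).

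Previous work went beyond semi-balanced graphs by using the origin as a vertex, which keeps all simplices unimodular. In this way ribbon structures were applied to symmetric edge polytopes \cite{KTsym}. Formulas in terms of a \emph{fixed} order of the edges, valid for any dissection by spanning trees, were found in \cite{KTact} and extended to $\conv(\Q_G\cup\{\mathbf 0\})$, for any directed graph, in \cite{KTmon}. These results give $h^*_{\Q_G}$ when $G$ is semi-balanced or has a directed cycle, but not for the remaining directed graphs or for non-bipartite signed graphs. For edge polytopes, Matsui \cite{Matsui} approached the Ehrhart series through a presentation of the Ehrhart ring. Ding \cite{Ding} related Bernardi's tours to dissections of Lawrence polytopes.

It is pointed out in \cite{KTact} that neither the fixed-order formulas nor the ribbon formulas contain the others, and that the latter are tied to one particular dissection. Our Theorem \ref{thm:partition} yields both the fixed-order formulas and the ribbon formula of \cite{KT}. It also shows that our version of the ribbon statistic computes the $h^*$-polynomial from \emph{every} triangulation.

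The proofs of the general theorems use a single property of tours, namely that the next edge is determined by which of the earlier edges belong to the subgraph. This is the setting of Courtiel's decision trees for the Tutte polynomial \cite{Courtiel}, and so our results hold for arbitrary point configurations. When the order is fixed, the ingredients are classical: lexicographic triangulations \cite{Lee}, lexicographic perturbation \cite{DOW}, half-open decompositions \cite{KV,Stanley}, and line shellings \cite{BM}. Sign conditions on both the rows and the columns of a tableau also occur in the fully optimal bases of Gioan and Las Vergnas \cite{GLV}, and Jaume and Rote \cite{JR} studied visibility from a fixed point in subdivisions that are refined recursively. What we add is that the objective function and the point of view may both change from simplex to simplex.

Finally, we settle the conjecture \cite[Introduction and Question 8.12]{KT} that the Jaeger trees of a semi-balanced graph induce a triangulation if and only if their complements are the bases of a greedoid. Each implication fails for a graph with ten edges.

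Section \ref{sec:basics} introduces tours and decision rules. The dissection is established in Section \ref{sec:dissection}, the formula for $h^*$ in Section \ref{sec:ehrhart}, and the shelling in Section \ref{sec:shelling}. Sections \ref{sec:directed} and \ref{sec:signed} work out the cases of directed and of signed graphs. The two counterexamples are in Section \ref{sec:greedoid}.

\section{Graphs, tours, and decision rules}
\label{sec:basics}

Our graphs $G=(V,E)$ are finite and connected, with at least one edge and no loops. Multiple edges are allowed. A \emph{dart} is an incident node-edge pair $(v,\eps)$. We write $\mathbf v\in\R^V$ for the unit vector of $v\in V$.

\begin{defn}[Root polytope]
A graph is \emph{bidirected} if each dart is declared to be a \emph{tail} or a \emph{head}. The \emph{sign} $s(v,\eps)$ is $1$ for a tail and $-1$ for a head. For an edge $\eps=uv$ we put $\bx_\eps=-s(u,\eps)\mathbf u-s(v,\eps)\mathbf v$, and we let $\Q_G=\conv\{\bx_\eps\mid\eps\in E\}$.
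\end{defn}

In a directed graph, each edge has one tail and one head. In a signed graph we give two heads to the positive edges and two tails to the negative ones, so that $\bx_{uv}=\sign(uv)(\mathbf u+\mathbf v)$. In both cases we get the root polytope of \cite[Definition 2.1 and Remark 2.3]{KT}.

More generally, let $(\bx_\eps)_{\eps\in E}$ be any \emph{point configuration}, that is, a family of $m=|E|\ge1$ points in $\R^n$. We put $\ba_\eps=(\bx_\eps,1)\in\R^{n+1}$ and denote the linear span of these vectors by $L$. For $S\subset E$, let $\Q_S=\conv\{\bx_\eps\mid\eps\in S\}$ and let $K_S$ be the closed convex cone generated by $\{\ba_\eps\mid\eps\in S\}$. Thus $\Q_S$ is the slice of $K_S$ at height $1$. We abbreviate $\Q=\Q_E$ and $K=K_E$.

\begin{defn}[Frame]
A set $B\subset E$ is a \emph{frame} if $(\ba_\eps)_{\eps\in B}$ is a linear basis of $L$. A set $\D$ of frames is \emph{dissecting} if the simplices $\Q_B$, $B\in\D$, cover $\Q$ and have disjoint relative interiors. It is \emph{triangulating} if, in addition, $\Q_B\cap\Q_{B'}=\Q_{B\cap B'}$ for all $B,B'\in\D$.
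\end{defn}

For a frame $B$ and $\bp\in L$, we write $\bp=\sum_{\eps\in B}\lambda^B_\eps(\bp)\ba_\eps$. Setting $\lambda^B_\eps=0$ for $\eps\notin B$, we obtain a vector $\lambda^B(\bp)\in\R^E$. The \emph{fundamental dependence} of $\eta\in E\setminus B$ is
\[\bz^B_\eta=\mathbf e_\eta-\lambda^B(\ba_\eta)\in\R^E,\]
where $\mathbf e_\eta$ is a unit vector. It is the unique linear dependence of the vectors $\ba_\eps$ that is supported in $B\cup\{\eta\}$ and has the value $1$ at $\eta$.

Let us return to graphs. A \emph{ribbon structure} is a cyclic order of the darts at each node, and a \emph{basis} is a distinguished dart, whose node is the \emph{base node}. For a dart $d$, let $d^+$ be the next dart at the same node and let $\bar d$ be the other dart of the same edge. Any $S\subset E$ defines a permutation $\pi_S$ of the darts, which sends $d$ to $(\bar d)^+$ if the edge of $d$ is in $S$ and to $d^+$ otherwise. We call the cycles of $\pi_S$ \emph{laps}.

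\begin{defn}[Tour of an edge set]\label{def:tour}
The \emph{tour} of $S$ is the following list of darts. We start at the basis and go around its lap. Whenever a lap is complete, we call an edge \emph{open} if exactly one of its darts has been listed. We take the earliest listed open edge of $S$ or, if there is none, the earliest listed open edge of $G$, and go around a new lap starting from its other dart. We stop when no edge is open.
\end{defn}

At the end, the set of listed darts is closed under $\pi_S$ and under $d\mapsto\bar d$, hence under $d\mapsto d^+$. As $G$ is connected, every dart is listed exactly once. A spanning tree has only one lap \cite{Bernardi}, so its tour is the usual one.

A \emph{signed order} on $E$ is a sequence $((\eps_1,s_1),\dots,(\eps_m,s_m))$ where $E=\{\eps_1,\dots,\eps_m\}$ and $s_i=\pm1$.

\begin{defn}[Decision rule]
A \emph{decision rule} assigns a signed order $\omega(S)$ to each $S\subset E$, subject to the following condition. If $\omega(S)=((\eps_i,s_i))_{i=1}^m$ and the sets $S$ and $S'$ contain the same elements among $\eps_1,\dots,\eps_{k-1}$, where $1\le k\le m$, then $\omega(S)$ and $\omega(S')$ have the same first $k$ terms.
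\end{defn}

For $S\ne S'$, let $\eps_k$ be the first element of $\omega(S)$ that belongs to exactly one of the two sets. We call it their \emph{first difference}. The two signed orders share their first $k$ terms, so the notion is symmetric.

In a bidirected graph with a ribbon structure and a basis, let $\omega(S)$ list the edges as they first appear in the tour of $S$, each with the sign of its first dart. This is a decision rule, because each step of Definition \ref{def:tour} only asks about the membership of edges that have already appeared. For ribbon graphs we use this rule unless we say otherwise. (It differs from the $T$-order of \cite{KT}, which lists the edges by the appearance of their tails.)

\section{Jaeger frames and dissections}
\label{sec:dissection}

Let us fix a point configuration and a decision rule. Given a signed order $\omega=((\eps_i,s_i))_{i=1}^m$, we call a non-zero vector $\bz\in\R^E$ \emph{$\omega$-positive} if the first non-zero term of $s_1\bz(\eps_1),\dots,s_m\bz(\eps_m)$ is positive. Sums and positive multiples of such vectors are again $\omega$-positive.

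\begin{defn}[Jaeger frame]
A frame $B$ is a \emph{Jaeger frame} if $\bz^B_\eta$ is $\omega(B)$-positive for every $\eta\in E\setminus B$.
\end{defn}

We will see in Proposition \ref{prop:semibalanced} that in a semi-balanced graph these are exactly the Jaeger trees.

\begin{lemma}\label{lem:optimal}
Let $B$ be a Jaeger frame and let $\bp=\sum_{\eps\in E}\mu(\eps)\ba_\eps$, where $\mu\in\R^E$ is non-negative. Then $\mu-\lambda^B(\bp)$ is zero or $\omega(B)$-positive.
\end{lemma}

\begin{proof}
By linearity, $\mu-\lambda^B(\bp)=\sum_{\eta\notin B}\mu(\eta)\bz^B_\eta$.
\end{proof}

\begin{prop}\label{prop:agree}
Let $B$ and $B'$ be distinct Jaeger frames, whose orders begin with $\eps_1,\dots,\eps_k$, where $\eps_k$ is their first difference. Then $\lambda^B_{\eps_i}=\lambda^{B'}_{\eps_i}$ on $K_B\cap K_{B'}$ for all $i\le k$. In particular, if $\eps_k\in B$, then $K_B\cap K_{B'}\subset K_{B-\eps_k}$.
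\end{prop}

\begin{proof}
Let $\bp\in K_B\cap K_{B'}$ and $\bz=\lambda^{B'}(\bp)-\lambda^B(\bp)$. If $\bz\ne\mathbf 0$, then by Lemma \ref{lem:optimal} the vector $\bz$ is $\omega(B)$-positive and $-\bz$ is $\omega(B')$-positive. The two signed orders have the same first $k$ terms, so $\bz$ vanishes at $\eps_1,\dots,\eps_k$. If $\eps_k\in B$, then $\lambda^{B'}_{\eps_k}$ is identically zero, which gives the last claim.
\end{proof}

\begin{thm}\label{thm:dissection}
For any point configuration and decision rule, the Jaeger frames form a dissecting set. In particular, they induce a dissection of the root polytope of any directed or signed graph, for any ribbon structure and basis.
\end{thm}

\begin{proof}
The interiors are disjoint by Proposition \ref{prop:agree}. As the cones $K_B$ are closed, it suffices to cover a dense subset of $K$. So let $\bp\in K$ avoid every proper subspace of $L$ spanned by some of the $\ba_\eps$. The set
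\[P_0=\Bigl\{\mu\in\R^E\Bigm|\mu\ge0,\ \sum_{\eps\in E}\mu(\eps)\ba_\eps=\bp\Bigr\}\]
is non-empty. It is a polytope, since the sum of the coordinates is constant on it.

We construct faces $P_0\supset P_1\supset\dots\supset P_m$ and a set $B$ together. Once the membership of $\eps_1,\dots,\eps_{i-1}$ in $B$ is decided, the rule provides the next term $(\eps_i,s_i)$. Let $P_i$ be the face of $P_{i-1}$ where $s_i\mu(\eps_i)$ is minimal. The coordinate $\mu(\eps_i)$ is constant on $P_i$, and we include $\eps_i$ in $B$ if and only if this constant is positive.

In the end $P_m$ is a single vertex $\mu$ of $P_0$, the support of $\mu$ is $B$, and the signed order that we used is $\omega(B)$. The vectors $\ba_\eps$, $\eps\in B$, are independent because $\mu$ is a vertex, and they span $L$ by the choice of $\bp$. Thus $B$ is a frame with $\bp\in K_B$. For $\eta\notin B$ and small $\tau>0$, the vector $\mu+\tau\bz^B_\eta$ is another point of $P_0$. Since $\mu$ is the lexicographic minimum of $P_0$, it follows that $\bz^B_\eta$ is $\omega(B)$-positive.
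\end{proof}

\section{Ehrhart theory and passivity}
\label{sec:ehrhart}

In this section $\D$ is any dissecting set of frames, and each $B\in\D$ comes with its own linear order on $E$. Signs play no role.

\begin{defn}[Passive element]
An element $\eps\in B$ is \emph{passive} if, for the first $\eta\in E$ in the order of $B$ such that $\lambda^B_\eps(\ba_\eta)\ne0$, this number is negative. We denote the set of passive elements by $R(B)$ and put
\[K_B^\circ=K_B\setminus\bigcup_{\eps\in R(B)}K_{B-\eps}.\]
\end{defn}

Such an $\eta$ exists because $\lambda^B_\eps(\ba_\eps)=1$. The notion is modeled on the internal semi-passivity of \cite{KThyp,KT}, cf.\ Lemma \ref{lem:passive}.

\begin{defn}[Coherence]
The orders are \emph{coherent} if, for any two distinct frames $B,B'\in\D$, the longest common initial segment of their orders contains an element $\eta$ with $\ba_\eta\notin\spn(K_B\cap K_{B'})$.
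\end{defn}

\begin{lemma}\label{lem:coherent}
The orders are coherent in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} They come from a decision rule and $\D$ is the set of its Jaeger frames.
\item\label{c2} They come from a decision rule and $\D$ is any triangulating set.
\item\label{c3} They are all equal and $\D$ is any dissecting set.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two cases, let $\eta$ be the first difference, say $\eta\in B\setminus B'$. Then $K_B\cap K_{B'}\subset K_{B-\eta}$, by Proposition \ref{prop:agree} in case \ref{c1} and by definition in case \ref{c2}, while $\ba_\eta\notin\spn K_{B-\eta}$. In case \ref{c3}, the common segment is all of $E$ and $\spn(K_B\cap K_{B'})\ne L$.
\end{proof}

\begin{thm}\label{thm:partition}
If the orders are coherent, then $K$ is the disjoint union of the sets $K_B^\circ$, $B\in\D$.
\end{thm}

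\begin{proof}
Fix $\bp\in K$. Let us say that $B\in\D$ \emph{absorbs} a (possibly empty) sequence $\eta_1,\dots,\eta_k$ if
\begin{equation}\label{eq:curve}
\bp+\tau\ba_{\eta_1}+\tau^2\ba_{\eta_2}+\dots+\tau^k\ba_{\eta_k}
\end{equation}
lies in $K_B$ for all small $\tau>0$. Equivalently, for each $\eps\in B$, the first non-zero term (if any) of $\lambda^B_\eps(\bp),\lambda^B_\eps(\ba_{\eta_1}),\dots,\lambda^B_\eps(\ba_{\eta_k})$ is positive. This shows that absorption passes to initial segments, and that $\bp\in K_B^\circ$ if and only if $B$ absorbs the whole of its own order. We need two more observations.

First, every sequence is absorbed by some $B\in\D$. Indeed, \eqref{eq:curve} lies in $K$, so one of the finitely many cones $K_B$ contains it for arbitrarily small values of $\tau>0$. Its coordinates with respect to that $B$ are polynomials in $\tau$, and these have constant signs for small $\tau>0$.

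Second, two distinct frames $B,B'\in\D$ cannot both absorb the longest common initial segment $\eta_1,\dots,\eta_k$ of their orders. Otherwise every linear functional that vanishes on $K_B\cap K_{B'}$ would vanish on \eqref{eq:curve} for all small $\tau>0$, hence on each $\ba_{\eta_j}$. This contradicts coherence.

By the second observation, $\bp$ lies in at most one of the sets $K_B^\circ$. Now among the frames $B\in\D$ with $\bp\in K_B$, choose one that absorbs an initial segment $\eps_1,\dots,\eps_k$ of its own order with $k$ as large as possible. Suppose that $k<m$, and let $\eps_{k+1}$ be the next element in the order of $B$. Some $B'\in\D$ absorbs $\eps_1,\dots,\eps_{k+1}$. By the maximality of $k$, this sequence is not an initial segment of the order of $B'$. Therefore $B'\ne B$, and the longest common initial segment of the two orders has length at most $k$. Both frames absorb it, which is impossible. Thus $k=m$ and $\bp\in K_B^\circ$.
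\end{proof}

Suppose now that $\bx_\eps\in\Z^n$ for all $\eps$. The \emph{$h^*$-polynomial} of $\Q$ is
\[h^*_\Q(t)=(1-t)^{\dim\Q+1}\sum_{k\ge0}|k\Q\cap\Z^n|\,t^k.\]
For a frame $B$, we consider the finite set
\[\Bx(B)=\Bigl\{\beta\in[0,1)^B\Bigm|\sum_{\eps\in B}\beta(\eps)\ba_\eps\in\Z^{n+1}\Bigr\}\]
and write $|\beta|=\sum_\eps\beta(\eps)$. The simplex $\Q_B$ is unimodular exactly when $\Bx(B)=\{\mathbf0\}$.

\begin{cor}\label{cor:hstar}
If the orders are coherent, in particular in all three cases of Lemma \ref{lem:coherent}, then
\[h^*_\Q(t)=\sum_{B\in\D}\ \sum_{\beta\in\Bx(B)}t^{\,|\beta|+|\{\eps\in R(B)\,\mid\,\beta(\eps)=0\}|}.\]
\end{cor}

\begin{proof}
We count the lattice points of $K$ by height, as in \cite{Stanley}. Each lattice point of $K_B$ is uniquely of the form $\sum_{\eps\in B}(\beta(\eps)+\nu(\eps))\ba_\eps$ with $\beta\in\Bx(B)$ and $\nu\in\Z_{\ge0}^B$, and its height is $|\beta|+|\nu|$. It lies in $K_B^\circ$ if and only if $\nu(\eps)\ge1$ for all $\eps\in R(B)$ with $\beta(\eps)=0$. Summing the geometric series, we obtain the inner sum of the statement divided by $(1-t)^{|B|}$. As $|B|=\dim\Q+1$, the claim follows from Theorem \ref{thm:partition}.
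\end{proof}

Case \ref{c3} is the situation of the fixed-order formulas of \cite{KTact,KTmon}. The next example shows that an arbitrary decision rule cannot be combined with an arbitrary dissection.

\begin{example}
The octahedron of \cite[Example 5.9]{KT} is a root polytope of $K_{2,3}$ with $h^*(t)=1+2t+t^2$, all of whose frames are unimodular. Label its vertices so that $\{a,c\}$, $\{b,d\}$, and $\{p,q\}$ are the antipodal pairs. The frames $pabc$, $pacd$, $qabd$, $qbcd$ form a dissecting set. Use the order $a,q,p,b,c,d$ for sets containing $a$, and $a,p,q,b,c,d$ for the rest. The four sets of passive elements are $\{p\}$, $\{p,d\}$, $\varnothing$, and $\{q,c\}$, which would give $1+t+2t^2$.
\end{example}

\section{Shelling}
\label{sec:shelling}

We return to the Jaeger frames of a decision rule, with passivity taken with respect to $\omega(B)$. Following \cite{KT}, a \emph{shelling order} of a dissection is an order of its simplices in which each simplex but the first meets the union of the earlier ones in the union of a positive number of its facets.

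We call two Jaeger frames $B$ and $B'$ \emph{adjacent} if $K_B\cap K_{B'}$ spans a hyperplane of $L$. The intersection is then a convex subset of the boundary of $K_B$, and it lies in a unique facet $K_{B-\eps}$. We write $B'\to B$ if this $\eps$ is passive in $B$.

\begin{defn}[Word of a frame]
If $\omega(B)=((\eps_i,s_i))_{i=1}^m$, then the \emph{tableau} of $B$ is the $m\times m$ matrix with entries $M^B_{ij}=s_i\lambda^B_{\eps_i}(\ba_{\eps_j})$. The \emph{word} $W(B)$ lists these entries in the lexicographic order of the triples $(\max\{i,j\},i,j)$.
\end{defn}

We compare words lexicographically. Distinct frames have distinct words: if $\eps_k$ is the first difference, then the $(k,k)$ entry is $s_k$ in one tableau and $0$ in the other.

\begin{thm}\label{thm:shelling}
For any point configuration and decision rule, listing the Jaeger frames by decreasing words gives a shelling order of the dissection of Theorem \ref{thm:dissection}. So does any order in which $B'$ precedes $B$ whenever $B'\to B$. In each of these orders, every Jaeger frame $B$ satisfies
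\begin{equation}\label{eq:shelling}
\Q_B\cap\bigcup_{B'\text{ precedes }B}\Q_{B'}=\bigcup_{\eps\in R(B)}\Q_{B-\eps}.
\end{equation}
\end{thm}

We first show that the order by words is of the second kind.

\begin{lemma}\label{lem:word}
For adjacent Jaeger frames, we have $B'\to B$ if and only if $W(B')>W(B)$. In particular, exactly one of $B'\to B$ and $B\to B'$ holds.
\end{lemma}

\begin{proof}
Let $(\eps_1,s_1),\dots,(\eps_k,s_k)$ be the common terms of the two signed orders up to the first difference $\eps_k$. Let $K_{B-\eps}$ be the facet containing $K_B\cap K_{B'}$, and put $\psi=\lambda^B_\eps$. Then $K_B\cap K_{B'}$ spans $\ker\psi$. By Proposition \ref{prop:agree}, there are real numbers $\alpha_1,\dots,\alpha_k$ such that
\[s_i\bigl(\lambda^B_{\eps_i}-\lambda^{B'}_{\eps_i}\bigr)=\alpha_i\psi\qquad(i\le k).\]
Consequently
\[M^B_{ij}-M^{B'}_{ij}=\alpha_i\,\psi(\ba_{\eps_j})\qquad(i,j\le k).\]
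This is non-zero for $i=j=k$. Let $i_0$ and $j_0$ be the smallest indices with $\alpha_{i_0}\ne0$ and $\psi(\ba_{\eps_{j_0}})\ne0$. The positions with $i,j\le k$ are read before all others, so the two words first differ in the position $(i_0,j_0)$.

Apply Lemma \ref{lem:optimal} to the frame $B'$, with $\bp=\ba_\eps$ and $\mu=\lambda^B(\ba_\eps)=\mathbf e_\eps$. Since $\psi(\ba_\eps)=1$, the first $k$ signed coordinates of $\mu-\lambda^{B'}(\bp)$ are $\alpha_1,\dots,\alpha_k$. Hence $\alpha_{i_0}>0$. It follows that $W(B')>W(B)$ if and only if $\psi(\ba_{\eps_{j_0}})<0$, that is, if and only if $\eps$ is passive in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shelling}]
By Lemma \ref{lem:word}, it suffices to consider an order in which $B'\to B$ implies that $B'$ precedes $B$. We prove the version of \eqref{eq:shelling} with cones in place of simplices.

Let $\eps\in R(B)$, and choose $\eta$ with $\lambda^B_\eps(\ba_\eta)<0$. For $\bp\in K_{B-\eps}$ and $\tau>0$, the point $\bp+\tau\ba_\eta$ lies in $K\setminus K_B$. By Theorem \ref{thm:dissection} it belongs to the union of the cones of the other Jaeger frames. That union is closed, so it contains $\bp$ as well. Thus $K_{B-\eps}$ is covered by finitely many closed convex sets $K_{B-\eps}\cap K_{B'}$, where $B'\ne B$. Those of dimension less than $\dim K_{B-\eps}$ are nowhere dense in $K_{B-\eps}$, whence the others already cover it. For each of these we have $B'\to B$. This proves the inclusion $\supset$.

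In particular, for any $\bp\in K$, the earliest Jaeger frame $B_0$ with $\bp\in K_{B_0}$ satisfies $\bp\in K^\circ_{B_0}$. If $\bp$ lies in $K_B$ and in an earlier cone, then $B\ne B_0$. By Lemma \ref{lem:coherent} and Theorem \ref{thm:partition} we get $\bp\notin K_B^\circ$, which is the inclusion $\subset$. Taking $\bp=\mathbf0$, we also see that $R(B)\ne\varnothing$ for every Jaeger frame but the first. Slicing at height $1$ completes the proof.
\end{proof}

\section{Directed graphs}
\label{sec:directed}

Let $G$ be a directed graph with a ribbon structure and a basis. We now express the notions of the previous sections in terms of the graph.

For a spanning tree $T$ and $\eta\notin T$, let $C(T,\eta)$ be the cycle in $T\cup\{\eta\}$. Let $\bc^T_\eta\in\R^E$ be $1$ on the edges of this cycle that point in the same cyclic direction as $\eta$, $-1$ on its other edges, and $0$ elsewhere. The \emph{excess} $g_T(\eta)$ is the sum of the entries of $\bc^T_\eta$. For $\eta\in T$ we put $g_T(\eta)=0$. The vector $\bc^T_\eta$ is a linear dependence of the $\bx_\eps$. So if $l$ is a linear functional with $l(\bx_\eps)=1$ for all $\eps\in T$, then
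\begin{equation}\label{eq:excess}
g_T(\eta)=1-l(\bx_\eta)\qquad\text{for all }\eta\in E.
\end{equation}

The dependences of the $\ba_\eps$ are those elements of the cycle space whose entries sum to zero. This gives the following description of frames, cf.\ \cite[Proposition 3.1]{KT}. If $G$ is semi-balanced, then $\dim L=|V|-1$ and the frames are the spanning trees. Otherwise $\dim L=|V|$ and the frames are the sets $T\cup\{\varphi\}$, where $T$ is a spanning tree and $g_T(\varphi)\ne0$.

\begin{lemma}\label{lem:passive}
Let $B$ be a frame and $\eps\in B$.
\begin{enumerate}[label=(\roman*)]
\item\label{p1} If $B-\eps$ is disconnected, then $\eps$ is passive if and only if the first edge of $G$ that joins the two components does so in the direction opposite to $\eps$.
\item If $T=B-\eps$ is a spanning tree, then $\eps$ is passive if and only if the first edge $\eta$ with $g_T(\eta)\ne0$ satisfies $g_T(\eta)g_T(\eps)<0$.
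\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\lambda^B_\eps$ is determined by its values on $B$. In the first case it is the sum of the coordinates over the component that contains the head of $\eps$. In the second case $g_T(\eta)$ is a linear function of $\ba_\eta$ by \eqref{eq:excess}, and so $\lambda^B_\eps(\ba_\eta)=g_T(\eta)/g_T(\eps)$.
\end{proof}

\begin{lemma}\label{lem:entry}
Let $T$ be a spanning tree and $\eta\notin T$. Go around the lap of $T$ starting from any dart, and let $(v,\delta)$ be the first dart with $\delta\in C(T,\eta)$. Then $s(v,\delta)\,\bc^T_\eta(\delta)=1$ if and only if the tail of $\eta$ is met before its head.
\end{lemma}

\begin{proof}
Removing a non-edge of $T$ from the graph, or a node of degree one with its edge, only deletes the two darts of that edge from the cyclic sequence. Hence we may assume that $G=C(T,\eta)$. Call a dart $(v,\delta)$ \emph{forward} if $s(v,\delta)\,\bc^T_\eta(\delta)=1$, that is, if leaving $v$ along $\delta$ takes us around the cycle in the direction of $\eta$. The lap runs along the path $T$ and back. It therefore consists of two cyclic intervals: the forward darts, ending with the tail of $\eta$, and the other darts, ending with the head of $\eta$. The claim follows.
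\end{proof}

\subsection{The semi-balanced case}

Let us check that our results contain those of \cite{KT}. Their order on Jaeger trees is given by $T'\prec T$ if the first difference belongs to $T$. For $\eps\in T$, the \emph{fundamental cut} of $\eps$ consists of the edges joining the two components of $T-\eps$, and the \emph{base side} is the component containing the base node. A cut is \emph{directed} if all of its edges cross it in the same direction.

\begin{prop}\label{prop:semibalanced}
If $G$ is semi-balanced, then its Jaeger frames are its Jaeger trees. An edge of a Jaeger tree is passive if and only if its head is on the base side and its fundamental cut is not directed. For adjacent Jaeger trees, $T\to T'$ is equivalent to $T'\prec T$.
\end{prop}

\begin{proof}
Here $\bz^T_\eta=\bc^T_\eta$, so the first claim follows from Lemma \ref{lem:entry}.

Let $T$ be a Jaeger tree and $\eps\in T$. The first edge of the fundamental cut is met on the base side. Thus it is either $\eps$, or a non-edge whose tail is on the base side. This shows that the stated condition is necessary for passivity. If the condition holds, then some non-edge $\eta$ of the cut has its tail on the base side. The tour is away from the base side exactly between the two traversals of $\eps$, and it meets the head of $\eta$ during that time. Hence it meets the tail of $\eta$ before it meets $\eps$. So the first edge of the cut is not $\eps$, and $\eps$ is passive.

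Finally, let $T'\prec T$ be adjacent, with first difference $\eps\in T\setminus T'$. As $T'$ is a Jaeger tree, both tours first meet $\eps$ at its tail, so $\eps$ is not passive in $T$. By Proposition \ref{prop:agree} we have $K_T\cap K_{T'}\subset K_{T-\eps}$. Thus $T'\to T$ fails, and $T\to T'$ holds by Lemma \ref{lem:word}. The converse follows by exchanging the two trees.
\end{proof}

In particular, Theorem \ref{thm:dissection} contains \cite[Theorem 5.8]{KT}, and the \emph{reverse} of $\prec$ is a shelling order.

To obtain $\prec$ itself, reverse all edges and all cyclic orders, and take the dart that preceded the basis as the new basis. The resulting ribbon graph $G^-$ has the same Jaeger trees \cite[Proposition 5.13]{KT} and the same adjacencies. In terms of $G$, its passive edges are those whose tail is on the base side and whose fundamental cut is not directed. By \cite[Lemma 6.4]{KT} these are the internally semi-passive edges of that paper, and they include the first difference between $T$ and any Jaeger tree $T'\prec T$. So for adjacent trees, $T'\prec T$ is equivalent to $T'\to T$ in $G^-$. Now Theorem \ref{thm:shelling}, applied to $G^-$, gives \cite[Theorem 6.2]{KT}.

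\begin{remark}
In \cite[Question 5.14]{KT} it is asked how $\prec$ is related to the corresponding order $\prec'$ of $G^-$. The argument above shows that the two orders disagree on every adjacent pair of Jaeger trees.
\end{remark}

\subsection{The un-semibalanced case}

Suppose that $G$ is not semi-balanced, and let $U$ be a frame with cycle $C_U$. Let $\varphi$ be the first edge of $C_U$ in $\omega(U)$, let $s$ be its sign there, and put $T=U-\varphi$. We call an edge $\eta\notin U$ \emph{early} if some edge of $C(T,\eta)$, possibly $\eta$ itself, precedes $\varphi$ in $\omega(U)$. Otherwise we call it \emph{late}.

\begin{thm}\label{thm:unicycle}
The frame $U$ is a Jaeger frame if and only if the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{ua} The tour of $T$ first meets every early edge at its tail.
\item\label{ub} The tour of $U$ first meets every late edge $\eta$ with $g_T(\eta)=0$ at its tail.
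\item\label{uc} Every other late edge $\eta$ satisfies $s\,g_T(\varphi)\,g_T(\eta)<0$.
\end{enumerate}
These frames induce a shellable dissection of $\Q_G$. Summing over them, with $R(U)$ as in Lemma \ref{lem:passive}, the formula \eqref{eq:main} holds.
\end{thm}

\begin{proof}
Write the tour of $T$ as $X\,d\,Y\,\bar d\,Z$, where $d$ and $\bar d$ are the darts of $\varphi$ and $X,Y,Z$ are sequences of darts. The permutation $\pi_U$ arises from $\pi_T$ by exchanging the images of $d$ and $\bar d$. So the laps of $U$ are $X\,d\,Z$ and $\bar d\,Y$, and the edges preceding $\varphi$ in $\omega(U)$ are those that occur in $X$. By the choice of $\varphi$, the edges of $U$ among them are bridges of $U$. The first lap, being a closed walk in $U$, traverses each of these in both directions. Hence $\varphi$ is the earliest open edge of $U$ after the first lap, and the tour of $U$ is $X\,d\,Z\,\bar d\,Y$.

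For $\eta\notin U$ we have
\[\bz^U_\eta=\bc^T_\eta-\frac{g_T(\eta)}{g_T(\varphi)}\,\bc^T_\varphi.\]
If $\eta$ is early, then the first edge in the support of $\bz^U_\eta$ is the first edge of $C(T,\eta)$ in $X$. It does not lie on $C_U$, so $\bz^U_\eta$ and $\bc^T_\eta$ agree on it. By Lemma \ref{lem:entry}, applied to the tour of $T$, the vector $\bz^U_\eta$ is $\omega(U)$-positive exactly when $\eta$ is as in \ref{ua}.

If $\eta$ is late and $g_T(\eta)=0$, then $\bz^U_\eta=\bc^T_\eta$ and all darts of $C(T,\eta)$ lie in $Y$ and $Z$. They appear in the tour of $U$ in the same order as in the rotated lap $Z\,X\,d\,Y\,\bar d$ of $T$. Applying Lemma \ref{lem:entry} to the latter, we get \ref{ub}.

If $\eta$ is late and $g_T(\eta)\ne0$, then the first edge in the support is $\varphi$, with coefficient $-g_T(\eta)/g_T(\varphi)$. This gives \ref{uc}.

The dissection and its shellability follow from Theorems \ref{thm:dissection} and \ref{thm:shelling}. It remains to determine $\Bx(U)$. Let $\bc$ be $1$ on $C_U^+$, $-1$ on $C_U^-$, and $0$ elsewhere, where $|C_U^+|>|C_U^-|$. Given $\beta\in[0,1)^U$, pick $\delta\in C_U^+$ and put $\theta=\beta(\delta)$. The vector $\beta-\theta\bc$ is supported on the spanning tree $U-\delta$, and the vectors $\bx_\eps$ of a spanning tree form a $\Z$-basis of the integer vectors with coordinate sum zero. Hence $\sum_\eps\beta(\eps)\bx_\eps$ is integral if and only if $\beta-\theta\bc$ is integral.

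For $\theta=0$ this means $\beta=\mathbf0$. For $0<\theta<1$ it means that $\beta$ is $\theta$ on $C_U^+$, $1-\theta$ on $C_U^-$, and $0$ elsewhere. In that case $|\beta|=|C_U^-|+\theta(|C_U^+|-|C_U^-|)$, which also has to be an integer. So there is one such $\beta$ for each integer strictly between $|C_U^-|$ and $|C_U^+|$, and its support is $C_U$. Now \eqref{eq:main} follows from Corollary \ref{cor:hstar}.
\end{proof}

Setting $t=1$, we see that the sum of $|C_U^+|-|C_U^-|$ over the Jaeger frames is the normalized volume of $\Q_G$. In particular, it does not depend on the ribbon structure or the basis.

\begin{example}\label{ex:K4}
Let $V=\{1,2,3,4\}$, with an edge $ij$ from $i$ to $j$ whenever $i<j$. At each node, order the edges cyclically by increasing other endpoint, and take $(4,14)$ as the basis. As this dart is a head, every Jaeger frame contains $14$. Six of the nine frames containing $14$ violate \ref{uc}. The other three are Jaeger frames:
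\[
\begin{array}{l|c|c|c}
\text{frame}&\text{order of the edges}&\text{passive edges}&\text{term of \eqref{eq:main}}\\ \hline
U_0=\{14,12,23,34\}&14,12,23,34,24,13&\text{none}&1+t^2\\
U_1=\{14,12,23,13\}&14,12,23,34,13,24&13&t\\
U_2=\{14,24,23,34\}&14,12,13,24,23,34&24&t
\end{array}
\]
Thus $h^*_{\Q_G}(t)=1+2t+t^2$.

The order of \cite[Definition 5.10]{KT} puts a subgraph earlier if its tour skips the first difference at the tail. Here that would give $U_2,U_1,U_0$, which is not a shelling order. Indeed, the sum of the first and fourth coordinates is non-positive on $\Q_{U_1}$ and non-negative on $\Q_{U_2}$, and it shows that these two tetrahedra only share the segment $\Q_{\{14,23\}}$.
\end{example}

\begin{remark}\label{rem:necessary}
Whether a tree is Jaeger does not depend on the directions of its own edges. No rule with this property can work for all directed graphs. To see this, join nodes $u$ and $v$ by three paths of length three, whose first edges $\eps_1,\eps_2,\eps_3$ point away from $u$. Orient the other edges so that the signed lengths of the paths are $-1$, $1$, and $3$, in any order.

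Up to scaling, there is one dependence $\bz$, namely the combination of the three signed paths with respective coefficients $1$, $-2$, and $1$. The frames are the sets $E-\eta$, and the simplices of $E-\eta$ and $E-\eta'$ overlap if and only if $\bz(\eta)\bz(\eta')<0$. So a dissecting set consists of all $E-\eta$ for which $\bz(\eta)$ has one given sign. Among the frames $E-\eps_i$, it therefore treats the one belonging to the path of signed length $1$ differently from the other two. Which one that is can be changed without reversing any $\eps_i$.
\end{remark}

\subsection{Extended root polytopes}

Our method also gives a ribbon counterpart of the fixed-order formula of \cite{KTmon} for $\tilde\Q_G=\conv(\Q_G\cup\{\mathbf0\})$. For symmetric edge polytopes, such a result was obtained in \cite{KTsym}.

\begin{cor}
Let $G$ be any directed graph with a ribbon structure and a basis. Consider the spanning trees $T$ such that each $\eta\notin T$ either has $g_T(\eta)>0$, or has $g_T(\eta)=0$ and is first met at its tail. Their simplices $\tilde\Q_T$ form a shellable unimodular dissection of $\tilde\Q_G$. Moreover, $h^*_{\tilde\Q_G}(t)=\sum_Tt^{r(T)}$, where $r(T)$ is the number of edges of $T$ that are opposite to the first edge, in the tour of $T$, of their fundamental cut.
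\end{cor}

\begin{proof}
Add an element $o$ with $\bx_o=\mathbf0$, and use the rule that assigns to $S$ the term $(o,-1)$ followed by $\omega(S-o)$. A frame $B$ without $o$ is not Jaeger, because $\bz^B_o(o)=1$. The other frames are the sets $T\cup\{o\}$, where $T$ is a spanning tree. They are unimodular, and their fundamental dependences are $\bc^T_\eta-g_T(\eta)\mathbf e_o$. By Lemma \ref{lem:entry}, the Jaeger condition is the one stated. The element $o$ comes first and so it is never passive, while the proof of Lemma \ref{lem:passive}\ref{p1} applies to the edges of $T$. Now use Theorems \ref{thm:dissection} and \ref{thm:shelling} and Corollary \ref{cor:hstar}.
\end{proof}

\section{Signed graphs}
\label{sec:signed}

Theorems \ref{thm:dissection} and \ref{thm:shelling} apply to signed graphs as they stand. In this section we make Corollary \ref{cor:hstar} explicit. A bipartite signed graph becomes a directed graph if we negate the coordinates of one color class, so we assume that $G$ is not bipartite.

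For $S\subset E$, let $\Lambda_S\subset\Z^V$ be the group generated by the vectors $\bx_\eps$, $\eps\in S$. Modulo $\Lambda_S$ we have $\mathbf u=-\mathbf v$ for $uv\in S$. Hence $\Z^V/\Lambda_S$ has a summand $\Z$ for each bipartite component of $(V,S)$ and a summand $\Z/2\Z$ for each other component. In particular, the vectors span $\R^V$ if and only if every component contains an odd cycle. In that case $\Lambda_S$ consists of the integer vectors whose sum over each component is even. (These facts are well known, cf.\ \cite{OH,Zaslavsky}.)

Call $G$ \emph{flat} if there is a function $l\colon V\to\R$ with $l(u)+l(v)=\sign(uv)$ for all edges $uv$. For example, graphs with only positive edges are flat, and their root polytopes are the edge polytopes of \cite{OH}. On the other hand, $K_4$ with one negative edge is not flat.

If $G$ is flat, then $\dim L=|V|$ and the frames are the spanning subgraphs in which each component has exactly one cycle, which is odd. If $G$ is not flat, then $\dim L=|V|+1$. A frame $B$ is then such a subgraph with one more edge, where the unique linear dependence $\bc$ of the vectors $\bx_\eps$, $\eps\in B$, is required to have a non-zero sum. We scale $\bc$ to be a primitive integer vector whose sum $g$ is positive.

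Given a frame $B$, choose one odd cycle in each of its components and call these cycles $O_1,\dots,O_k$. For $I\subset\{1,\dots,k\}$, let $O_I=\bigcup_{i\in I}O_i$ and let $\mathbf o_I\in\R^B$ be its characteristic vector.

\begin{prop}
If $G$ is flat, then $\Bx(B)$ consists of the vectors $\frac12\mathbf o_I$ with $|I|$ even. Otherwise it consists, without repetition, of the coordinatewise fractional parts of the vectors
\[\frac12\,\mathbf o_I+\frac{j}{2g}\,\bc,\qquad\text{where }I\subset\{1,\dots,k\},\quad0\le j<2g,\quad j\equiv|I|\pmod 2.\]
\end{prop}

\begin{proof}
Let $A\colon\R^B\to\R^V$ send $\beta$ to $\sum_\eps\beta(\eps)\bx_\eps$. The vector $A(\frac12\mathbf o_{\{i\}})$ has entries in $\{0,\pm1\}$ and is supported on the nodes of $O_i$. Its sum is $\sum_{\eps\in O_i}\sign(\eps)$, which is odd. So the vectors $A(\frac12\mathbf o_I)$ represent each coset of $\Lambda_B=A(\Z^B)$ in $\Z^V$ exactly once. It follows that $A\beta$ is integral if and only if $\beta\in\frac12\mathbf o_I+\ker A+\Z^B$ for some $I$, which is then unique.

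In the flat case $\ker A=0$, and $|\beta|\equiv|I|/2\pmod1$. Otherwise $\beta\equiv\frac12\mathbf o_I+\theta\bc$ modulo $\Z^B$, where $\theta\in[0,1)$ is unique because $\bc$ is primitive, and $|\beta|\equiv|I|/2+\theta g\pmod 1$. Requiring $|\beta|$ to be an integer gives the two lists.
\end{proof}

Substituting these lists in Corollary \ref{cor:hstar}, we obtain the $h^*$-polynomial of the root polytope of any non-bipartite signed graph as a sum of monomials. For instance, for the edge polytope of any connected non-bipartite graph, normal or not, we have
\[h^*_{\Q_G}(t)=\sum_{B\text{ Jaeger}}\ \sum_{|I|\text{ even}}t^{\,|O_I|/2+|R(B)\setminus O_I|}.\]

\section{Do greedoids detect triangulations?}
\label{sec:greedoid}

A \emph{greedoid} is a family of so-called \emph{accessible} subsets of a finite set, including $\varnothing$, with two properties. Every non-empty accessible set has an element whose removal leaves it accessible. Moreover, if $X$ and $Y$ are accessible and $|X|=|Y|+1$, then $Y\cup\{x\}$ is accessible for some $x\in X\setminus Y$ (the \emph{exchange property}). The maximal accessible sets are the \emph{bases}.

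For a plane semi-balanced graph, the Jaeger trees induce a triangulation and their complements are the bases of a greedoid \cite[Section 8]{KT}. K\'alm\'an and T\'othm\'er\'esz conjectured that these two properties are equivalent for all ribbon structures.

\begin{thm}
There exist semi-balanced graphs with ten edges, each with a ribbon structure and a basis, such that
\begin{enumerate}[label=(\roman*)]
\item\label{g1} the complements of the Jaeger trees are the bases of a greedoid, but the Jaeger trees do not induce a triangulation;
\item\label{g2} the Jaeger trees induce a triangulation, but their complements are not the bases of any greedoid.
\end{enumerate}
\end{thm}

Both graphs are built from directed paths whose inner nodes have degree two. A spanning tree omits at most one edge of such a path. That edge is first met at its tail if and only if the tour first enters the path at its initial node.

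\begin{proof}[Proof of \ref{g1}]
Take nodes $p,u,v,q$ and edges $\alpha=\overrightarrow{pu}$ and $\beta=\overrightarrow{vq}$. Add two directed paths $P,P'$ of length two from $u$ to $v$, and a directed path $D$ of length four from $p$ to $q$. This graph is semi-balanced. Let the cyclic orders be $(\alpha,P,P')$ at $u$ and $(\beta,P,P')$ at $v$, and let the basis be $(p,\alpha)$.

A spanning tree omits one edge from each of two of the sets $P$, $P'$, and $D\cup\{\alpha,\beta\}$. There are three cases.
\begin{itemize}
\item The edge $\alpha$ is omitted. The tour skips it at its tail, reaches $v$ along $D$ and $\beta$, and enters $P$ at its terminal node. So a Jaeger tree has to contain $P$. If the tree does, then the tour enters $P'$ at $u$, and any edge of $P'$ may be omitted.
\item The tree contains $\alpha$ and $P$. Then it omits an edge of $P'$. The tour follows $\alpha$ and $P$ and enters $P'$ at $v$, so the tree is not Jaeger.
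\item The tree contains $\alpha$ and omits an edge of $P$. The tour enters both $P$ and $P'$ at $u$, so any edge of $P'$ may be the other omitted edge. If $P'$ is present, then the tour goes on to the tail of $\beta$. Hence $\beta$ may be omitted. An edge of $D$ may not, as $D$ would be entered at $q$.
\end{itemize}
Thus the complements of the Jaeger trees are the eight sets
\[\{\alpha,\pi'\},\qquad\{\pi,\pi'\},\qquad\{\pi,\beta\}\qquad(\pi\in P,\ \pi'\in P').\]
Declare these, the singletons in $P\cup P'$, and $\varnothing$ to be accessible. Each of the eight pairs contains an accessible singleton. Each also meets $P'\cup\{\beta\}$, which gives the exchange property for $Y=\{\pi\}$, and meets $P\cup\{\alpha\}$, which gives it for $Y=\{\pi'\}$. So we have a greedoid with the required bases.

On the other hand, one Jaeger tree contains $P$ and another contains $P'$. The distinct segments $\Q_P$ and $\Q_{P'}$ are faces of the corresponding simplices, and they have the same midpoint $\frac12(\mathbf v-\mathbf u)$. This cannot happen in a triangulation.
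\end{proof}

\begin{proof}[Proof of \ref{g2}]
In the ribbon graph of Example \ref{ex:K4}, replace each edge $ij$ with a directed path of length $j-i$. The new graph has ten edges and it is semi-balanced. We keep the cyclic orders, and the basis is the dart at $4$ of the path $14$. A spanning tree is given by a spanning tree $T$ of $K_4$ and a choice of one omitted edge on each of the other three paths. It is Jaeger if and only if the tour of $T$ in $K_4$ first meets each non-edge at its tail.

This forces $14\in T$. Three of the eight trees containing $14$ fail the condition: $\{14,12,23\}$ at the edge $13$, $\{14,13,24\}$ at the edge $23$, and $\{14,23,34\}$ at the edge $24$. The other five satisfy it. They consist of $14$ and two consecutive terms of the cyclic sequence
\begin{equation}\label{eq:pentagon}
12,\quad13,\quad23,\quad24,\quad34.
\end{equation}
(These are the non-crossing alternating trees of \cite{GGP}.)

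By \cite[Lemma 8.7]{KT}, the simplices of two spanning trees meet in a common face unless there is a cycle whose edges in one direction all lie in the first tree and whose edges in the other direction all lie in the second. Every cycle of $K_4$ contains, pointing in the same direction, either two edges $ij$ and $jk$ with $i<j<k$, or the edges $13$ and $24$. None of our five trees contains such a pair. Hence the Jaeger trees induce a triangulation.

Suppose that their complements are the bases of a greedoid. Then the accessible sets of size three are exactly the bases. Choose one edge on each path of \eqref{eq:pentagon}, and label these edges, in order, by $\Z/5\Z$. The bases within this five-element set are the triples $\{i-1,i,i+1\}$.

No pair $\{i-1,i+1\}$ is accessible, since no element of the basis $\{i+1,i+2,i+3\}$ extends it to a basis. As every basis contains an accessible pair, we obtain:
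\begin{enumerate}
\item[(1)] For each $i$, at least one of $\{i-1,i\}$ and $\{i,i+1\}$ is accessible.
\end{enumerate}
As neither $\{i,i+2\}$ nor $\{i,i+3\}$ is accessible, the exchange property gives:
\begin{enumerate}
\item[(2)] The sets $\{i\}$ and $\{i+2,i+3\}$ are not both accessible.
\end{enumerate}
By (1), some singleton $\{i\}$ is accessible. Then $\{i+2,i+3\}$ is not, by (2), and so $\{i+1,i+2\}$ and $\{i+3,i+4\}$ are, by (1). The second of these pairs and (2) show that $\{i+1\}$ is not accessible. The first pair then shows that $\{i+2\}$ is accessible. Repeating the argument twice, we find that $\{i+4\}$ and $\{i+6\}=\{i+1\}$ are accessible, which is a contradiction.
\end{proof}

\end{document}
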